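\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fw}{\mathfrak w}
\newcommand{\re}{\operatorname{Re}}

\title{Conformal BMS charges, soft modes and electromagnetic duality of Maxwell theory at null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the commutators of all globally defined conformal BMS charges of Maxwell theory at null infinity in the presence of soft modes. This includes the supertranslation and special conformal charges, for which the finite-interval regularization of Bhattacharyya, Hung and Jiang is incomplete. We replace the cutoff by repeated integration by parts, which gives a finite invariant symplectic form on which every Noether charge generates its own transformation. We then determine the Lie algebra that these charges generate. It contains operators of every order, and the electromagnetic duality charge is an explicit nested commutator in it. Finally we determine the corresponding group. On the one-photon Hilbert space, the conformal group and any single supertranslation that is not a translation generate a dense subgroup of all the unitaries that commute with duality.
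\end{abstract}

\section{Introduction}

The commutators of the radiative Maxwell field at null infinity come from the symplectic structure of Ashtekar and Streubel \cite{AS}. Once large gauge transformations are treated as physical symmetries \cite{He}, they depend on how the modes at $u=\pm\infty$ are handled. Bhattacharyya, Hung and Jiang \cite{BHJ} proposed to control these modes by quantizing on a finite interval in $u$, and applied the method to the conformal BMS generators of \cite{Haco}. They found the right commutators for large gauge transformations, the dilatation, superrotations and electromagnetic duality. The supertranslation charge produced an unwanted boundary term, and the BMS dilatation and BMS special conformal transformations were left open.

The supertranslation problem has since been settled, in gravity and for rapidly decaying news, by Andrade e Silva and Speziale \cite{AeSS}. The remaining generators are the four special conformal transformations. They move null infinity, and they raise three questions:
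\begin{enumerate}
\item On which phase space with soft modes do they act?
\item Which Lie algebra do their charges generate together with the supertranslations?
\item Which group of unitary operators do these charges generate?
\end{enumerate}
The second question was posed for a free scalar in three dimensions by Batlle, Campello and Gomis \cite{BCG}. They found new families of operators appearing in the commutators and did not obtain a closed algebra; see also \cite{BFGV}, and \cite{LR} for a similar difficulty with light-ray operators. A nonlinear closure exists in three dimensions \cite{Fuentealba}. Higher-spin extensions of the BMS algebra by differential operators on null infinity were constructed in \cite{BO,BCP}. Liu and Long \cite{LL} found that a helicity flux appears in the commutator of two superrotations, once arbitrary vector fields on the sphere are admitted.

In this paper we answer the three questions for Maxwell theory. For the first, we construct a phase space on which the special conformal, supertranslation, large gauge and duality charges are all finite and have the correct commutators (theorem~\ref{t1}). For the second, we show that the generated algebra consists of \emph{all} Hermitian operators whose differential order and degree in the frequency add up to at most one (theorem~\ref{t2}). For the third, we show that the closed group is
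\be
U(\cH_+)\times U(\cH_-),
\ee
the product of the full unitary groups of the two helicities, and that one supertranslation is enough to generate it (theorem~\ref{t3}). To our knowledge neither the algebra nor the group has been determined before.

Section 2 derives the action of a special conformal transformation on the radiative data. Section 3 introduces the regularization, and section 4 uses it to compute the commutators. The algebra is found in section 5. Section 6 treats electromagnetic duality and the group, and section 7 concludes. Two lemmas on unitary groups are proved in the appendices.

\section{Special conformal transformations and subleading fields}

The metric is $ds^2=-du^2-2\,du\,dr+r^2\gamma$, where $\gamma_{ab}$ is the unit round metric, with derivative $\nabla$ and area form $\epsilon_{ab}$. Let $x_j$, $j=1,2,3$, be the Cartesian coordinates of a point on the sphere and let $e_j=\nabla x_j$. Repeated Cartesian indices are summed, so that
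\be\label{sphere}
x_jx_j=1,\quad x_je_j=0,\quad e_j\otimes e_j=\gamma,\quad \nabla e_j=-x_j\gamma,\quad \epsilon(e_j,e_k)=\epsilon_{jkl}x_l .
\ee
We regard real one-forms on the sphere as sections of a complex line bundle, by setting $(iv)_a=\epsilon_a{}^bv_b$. A duality rotation is then multiplication by a phase, and
\be\label{curv}
[\nabla_a,\nabla_b]=i\epsilon_{ab}.
\ee
We write $(v,w)$ for the Hermitian product, antilinear in $v$, whose real part is $\int_{S^2}\gamma^{ab}v_aw_b$. The Hodge Laplacian $J^2=-\nabla^2+1$ has eigenvalues $\ell(\ell+1)$ with $\ell\ge1$, so it is invertible.

The gauge and the falloffs are those of \cite{He,BHJ},
\be
\cA_r=0,\qquad \cA_u=\frac{A_u}{r}+\dots,\qquad \cA_a=A_a+\frac{A^{(1)}_a}{r}+\dots .
\ee
The leading Maxwell equations are
\be\label{maxwell}
\partial_uA_u=\partial_u\nabla^aA_a,\qquad
2\partial_uA^{(1)}_a=\partial_aA_u-\nabla^b(\nabla_bA_a-\nabla_aA_b).
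\ee
As in \cite{BHJ} we integrate the first one as $A_u=\nabla^aA_a$.\footnote{An integration function $\nabla^2\chi$ only replaces $A$ by $A+d\chi$ in \eqref{A1}. With our choice, the $u$-independent part of $A$ therefore also records the Coulombic field.}

Twice the BMS dilatation of \cite{Haco} is the timelike special conformal vector
\be
\xi=u^2\partial_u+2r(u+r)\partial_r .
\ee
At order $r^0$ its Lie derivative gives $\delta\cA_r=0$, $\delta\cA_u=-2A_u$ and $\delta\cA_a=u^2\partial_uA_a-2A_a^{(1)}$. The falloff of $\cA_u$ is restored by a gauge transformation with parameter $2\Lambda(u,x)$, where $\partial_u\Lambda=A_u$. Define $A_1$ by $J^2A_1=2(A^{(1)}-d\Lambda)$. Then \eqref{maxwell} gives
\be\label{A1}
\partial_uA_1=A,
\ee
and the compensated transformation is
\be\label{dK}
\delta A=u^2\partial_uA-J^2A_1 .
\ee
The subleading field is thus tied to an antiderivative of the leading one. In particular it cannot commute with $A$, as was tentatively suggested in \cite{BHJ}.

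Equation \eqref{dK} shows two things that a phase space must accommodate. First, the transformation depends on the integration constant in $A_1$, and its iterates depend on those of the higher antiderivatives. Second, it acts on a tail at $u\to\pm\infty$, to leading order, as
\be
\frac{u^n}{n!}\,v\ \longmapsto\ \frac{u^{n+1}}{(n+1)!}\,\big(n(n+1)-J^2\big)v .
\ee
A memory of multipole $\ell$ therefore produces tails of every degree up to $\ell$. No phase space of bounded fields with memory is invariant, and on growing fields the usual symplectic integral diverges.

\section{A regularization scheme without a cutoff}

We include the antiderivatives among the coordinates. Let $\Gamma$ be the space of sequences $\bA=(A_n)_{n\in\mathbb Z}$ of smooth $u$-dependent one-forms such that
\be
\partial_uA_{n+1}=A_n,\qquad A_{-N}\ \text{is a Schwartz function on $\mathbb R\times S^2$ for large $N$.}
\ee
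The radiative field is $A_0=A$. It may approach independent polynomials at the two ends, and no electric or magnetic condition is imposed there. Towers of memory and Goldstone modes have been used in other forms in \cite{FPR,NPP}. What we need here is that $\partial_u$ becomes invertible. On $\Gamma$ we set
\be
(\partial_u\bA)_n=A_{n-1},\qquad (\partial_u^{-1}\bA)_n=A_{n+1},\qquad (u\bA)_n=uA_n-nA_{n+1}.
\ee
These maps preserve $\Gamma$, they satisfy $[\partial_u,u]=1$, and $u$ acts on $A_0$ by multiplication. Define
\be
\omega=i\partial_u,\qquad D=u\,\omega,\qquad [D,\omega]=-i\omega .
\ee
Let $\cO$ be the algebra of finite sums of terms $\omega^dD^mS$. Here $d\in\mathbb Z$, $m\ge0$, and $S$ is a complex-linear differential operator on the sphere with smooth coefficients. Such a term has \emph{degree} $d$ and \emph{order} $m+\operatorname{ord}S$. The adjoint on $\cO$ is defined by $\omega^\dagger=\omega$, $D^\dagger=D$ and the usual adjoint of $S$.

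The divergent integral $\int du\,(A,B)$ is now defined by moving derivatives onto the first factor until it decays:
\be\label{I}
I(\bA,\bB)=(-1)^N\int du\,(A_{-N},B_N),\qquad A_{-N}\ \text{Schwartz}.
\ee
The integral converges because $B_N$ grows at most polynomially. One integration by parts shows that it does not depend on $N$, so there is no limit to take.

Shifting $N$ by one gives $I(\partial_u\bA,\bB)=-I(\bA,\partial_u\bB)$. Also, for large $N$,
\be
I(u\bA,\bB)-I(\bA,u\bB)=(-1)^NN\int du\,\partial_u(A_{-N+1},B_{N+1})=0 .
\ee
Hence $\omega$, $\omega^{-1}$ and $u$ can be moved freely across $I$. It follows that the form $\beta(\bA,\bB)=I(\omega\bA,\bB)$ satisfies
\be\label{adj}
\beta(X\bA,\bB)=\beta(\bA,X^\dagger\bB),\qquad X\in\cO .
\ee
It is enough to check this on generators. For example, $I(\omega u\omega\bA,\bB)=I(\omega\bA,u\omega\bB)$ is the case $X=D$.

The symplectic potential and the symplectic form are
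\be
\Theta(\bA,\bB)=\re I(\partial_u\bA,\bB)=\re\,i\beta(\bA,\bB),\qquad
\Omega(\bA,\bB)=\Theta(\bA,\bB)-\Theta(\bB,\bA).
\ee
If $\partial_uA$ and $\partial_uB$ are Schwartz, we may take $N=0$. Then $\Omega$ is the Ashtekar--Streubel form, and $\frac12\Omega(A,\delta A)$ is the Schwinger generator of \cite{BHJ}, boundary term included.

It remains to show that $\Omega$ is nondegenerate. Let $\Gamma_0\subset\Gamma$ consist of the sequences with $E_{-N}=0$ for large $N$, so that every $E_n$ is a polynomial in $u$. By \eqref{I},
\be\label{G0}
\Theta(\bE,\,\cdot\,)=0,\qquad \bE\in\Gamma_0 .
\ee
Suppose that $\Omega(\bA,\,\cdot\,)=0$. Take $\bB$ with all $B_n$ Schwartz and with frequencies in a compact set not containing zero. Then $\Omega(\bA,\bB)=2\re\int du\,(\partial_uA_0,B_0)$. So the Fourier transform of the Schwartz function $A_{-N}$ vanishes for $\omega\ne0$, which means that $\bA\in\Gamma_0$. Next, any Schwartz function is the entry $B_{-n-1}$ of some $\bB\in\Gamma$. For this $\bB$, \eqref{G0} gives
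\be
0=\Omega(\bB,\bA)=(-1)^n\re\int du\,(B_{-n-1},A_n).
\ee
Therefore $A_n=0$ for every $n$.

\section{Quantization of large gauge and conformal BMS transformations}

A function $Q$ on $\Gamma$ generates the transformation $\delta_Q$ if $dQ[\bB]=\Omega(\bB,\delta_Q\bA)$ for all $\bB\in\Gamma$. By nondegeneracy $\delta_Q$ is unique. For an observable $O$ we then set
\be\label{bracket}
[O,Q]=i\,\delta_QO .
\ee
Up to the factor $i$, this is the Poisson bracket when $O$ also generates a transformation, and the directional bracket of \cite{AeSS} otherwise. Our charges are at most quadratic, so with symmetric ordering there are no corrections to \eqref{bracket}.

\subsection{Large gauge transformations}

For $\bE\in\Gamma_0$, the shift $\delta\bA=\bE$ has the Noether charge
\be
Q_\bE=\Theta(\bA,\bE).
\ee
By \eqref{G0} this equals $\Omega(\bA,\bE)$, so it generates exactly this shift. Take $E_n=v\,u^n/n!$ for $n\ge0$ and $E_n=0$ for $n<0$. If $\partial_uA$ is Schwartz, the charge is the memory $\re\int du\,(\partial_uA,v)$. The choices $v=d\chi$ and $v=i\,d\chi$ give the electric and magnetic large gauge transformations. No factor of $\frac12$ is missing.

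\subsection{Supertranslations, dilatation and special conformal transformations}

To each Hermitian $X\in\cO$ we associate the transformation $\delta_X\bA=-iX\bA$. The supertranslation $f\partial_uA$, the dilatation $u\partial_uA$, the transformation \eqref{dK} and the duality rotation correspond respectively to
\be\label{gens}
P_f=\omega f,\qquad D,\qquad K=D\omega^{-1}D+\omega^{-1}J^2,\qquad 1 .
\ee
Here $f$ is a real smooth function on the sphere, and $f=1,x_j$ give the translations. The Lorentz generators are commutators of $K$ with translations, or commutators of those, as we verify in section 5. The globally defined BMS special conformal transformations are the commutators of $K$ with the boosts. All of them are therefore Hermitian elements of $\cO$.

By \eqref{adj}, the potential is invariant: $\Theta(\delta_X\bA,\bB)+\Theta(\bA,\delta_X\bB)=0$. The Noether charge is
\be
Q_X=\Theta(\bA,\delta_X\bA)=\re\beta(\bA,X\bA),
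\ee
and its variation is
\be
dQ_X[\bB]=\Theta(\bB,\delta_X\bA)-\Theta(\delta_X\bA,\bB)=\Omega(\bB,\delta_X\bA).
\ee
So it generates $\delta_X$. When $\partial_uA$ is Schwartz we have, for example,
\be
Q_{P_f}=\int du\,(\partial_uA,f\partial_uA),\qquad
Q_K=\re\int du\,\big(\partial_uA,\ u^2\partial_uA-J^2A_1\big).
\ee
The second expression pairs the memory with the integration constant in $A_1$. The commutators between charges follow from \eqref{adj} and \eqref{G0}:
\begin{align}
dQ_X[\delta_Y\bA]&=\re\beta(\bA,i[Y,X]\bA),\\
dQ_X[\bE]&=-\Theta(\delta_X\bA,\bE)=\Theta(\bA,\delta_X\bE).
\end{align}
We have proved the following.

\begin{theorem}\label{t1}
The form $\Omega$ is finite and nondegenerate on $\Gamma$, and it reduces to the Ashtekar--Streubel form on fields with rapidly decaying $\partial_uA$. For all Hermitian $X,Y\in\cO$ and all $\bE,\bE'\in\Gamma_0$, the Noether charges are finite and
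\begin{gather*}
[A_n,Q_X]=i(\delta_X\bA)_n,\qquad [A_n,Q_\bE]=iE_n,\\
[Q_X,Q_Y]=iQ_{-i[X,Y]},\qquad [Q_X,Q_\bE]=iQ_{\delta_X\bE},\qquad [Q_\bE,Q_{\bE'}]=0 .
\end{gather*}
\end{theorem}

The space $\Gamma$ contains fields for which $\partial_uA$ does not vanish at the ends. These are the fields that caused the extra supertranslation term in \cite{BHJ}. No such term occurs here, and no further boundary condition is needed.

\section{The algebra of the asymptotic charges}

Let $\fg$ be the real Lie algebra generated by $K$ and all the $P_f$, with bracket $i[\,\cdot\,,\,\cdot\,]$. The algebra $\cO$ acts faithfully on $\Gamma$, as one sees on fields with frequencies away from zero. By theorem~\ref{t1}, $\fg$ is therefore the algebra of the charges.

Let $\fw$ be the real span of the homogeneous Hermitian elements of $\cO$ with
\be\label{w}
\text{order}+\text{degree}\le1 .
\ee
In a commutator the degrees add, while the order is at most the sum of the orders minus one. So $\fw$ is a Lie algebra. It contains $K$ and $P_f$, and hence $\fg\subset\fw$. We will show that the two are equal.

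\subsection{Generators of degree zero}\label{deg0}

For a real vector field $Y$ on the sphere, put $V_Y=-i(\nabla_Y+\frac12\nabla\!\cdot\!Y)$. The elements of $\fw$ of degree zero are the operators $V_Y+fD+g$ with $f,g$ real. They describe arbitrary superrotations, angle-dependent rescalings of $u$, and angle-dependent duality rotations. From \eqref{gens} and \eqref{curv},
\begin{align}
R_f&:=\tfrac i2[K,P_f]=fD+V_{\nabla f},\label{R}\\
i[V_Y,V_Z]&=V_{[Y,Z]}+\epsilon(Y,Z),\label{VV}\\
i[R_f,R_g]&=V_{[\nabla f,\nabla g]}+\epsilon(\nabla f,\nabla g).\label{RR}
\end{align}
In particular $R_1=D$. We abbreviate $R_{x_j}$ by $R_j$ when $j$ is a Cartesian index. It generates $\delta A=x_ju\partial_uA-\pounds_{e_j}A$, which is a boost. The rotation generators are
\be\label{M}
M_{jk}=i[R_j,R_k]=V_{x_je_k-x_ke_j}+\epsilon_{jkl}x_l .
\ee

Now let $\alpha$ and $g$ be real functions and let $\lambda$ be a real number. In \eqref{RR} the exponentials cancel, and
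\be
i\big[R_{ge^{\lambda\alpha}},R_{e^{-\lambda\alpha}}\big]=2\lambda^3\,V_{g|\nabla\alpha|^2\nabla\alpha}+O(\lambda^2)
\ee
is a polynomial in $\lambda$. All its values lie in the vector space $\fg$, so its leading coefficient does too. For $\alpha=x_1,x_2,x_3$, the vector fields $|\nabla\alpha|^2\nabla\alpha$ span the tangent plane at every point, and $g$ is arbitrary. Hence every $V_Y$ lies in $\fg$.

Equation \eqref{R} then gives every $fD$. Equation \eqref{VV} gives every function $\epsilon(Y,Z)$, and so every function, since $g=\frac12\epsilon_{jkl}\,\epsilon(gx_le_j,e_k)$. Thus $\fg$ contains all elements of $\fw$ of degree zero. This last step is the mechanism found in \cite{LL}. The difference is that here the vector fields $V_Y$ are themselves produced by commutators.

\subsection{Generators of higher order}

An element of order $q$ and degree $d$ has a principal symbol, obtained by the replacements $D\to\tau$ and $-i\nabla_a\to p_a$. It is $\omega^d$ times a homogeneous polynomial of degree $q$ in $(\tau,p)$. The symbols of Hermitian elements are exactly the real ones. The bracket $i[\,\cdot\,,\,\cdot\,]$ becomes the Poisson bracket, with $\{\tau,\omega\}=\omega$ and $\{p_a,f\}=\partial_af$. The symbol of $K$ is
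\be
\sigma=\omega^{-1}(\tau^2+|p|^2).
\ee
Write $\partial_j=\{\,\cdot\,,x_j\}=e_j\cdot\partial/\partial p$, so that $x_j\partial_j=0$. For any symbols $a,b,c$, and any $c_j$ with $x_jc_j=0$, the Leibniz rule and \eqref{sphere} give
\begin{gather}
\{x_jb,\sigma\}=x_j\{b,\sigma\}-b\,\partial_j\sigma,\\
\{x_ja,x_jc\}=\{a,c\},\qquad \{x_ja,c_j\}=-\partial_j(ac_j).
\end{gather}
Taking $c=\{b,\sigma\}$ and $c_j=b\,\partial_j\sigma$, we obtain
\be\label{key}
\{x_ja,\{x_jb,\sigma\}\}-\{a,\{b,\sigma\}\}=\partial_j(ab\,\partial_j\sigma)
=\frac2\omega\Big(2+p\cdot\frac{\partial}{\partial p}\Big)(ab).
\ee
This identity turns double commutators with $K$ into ordinary products.

Call a pair $(q,d)$ \emph{complete} if every real symbol of order $q$ and degree $d$ is the symbol of an element of $\fg$ of that order and degree. Suppose that $(q,d)$ and $(q',d')$ are complete. The products $ab$ span all real symbols of order $q+q'$ and degree $d+d'$, because $\tau$ and the $p\cdot e_j$ generate the polynomials over $C^\infty(S^2)$. The operator $2+p\cdot\partial/\partial p$ is invertible on polynomials. So \eqref{key} shows that $(q+q',d+d'-1)$ is complete.

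The pair $(0,1)$ is complete by the definition of $\fg$. The pairs $(0,0)$ and $(1,0)$ are complete by section~\ref{deg0}, and they allow the steps
\be
(q,d)\to(q,d-1),\qquad (q,d)\to(q+1,d-1).
\ee
Starting from $(0,1)$, these steps reach every pair with $q\ge0$ and $q+d\le1$. Given a homogeneous $X\in\fw$, we can therefore subtract an element of $\fg$ with the same symbol. The remainder lies in $\fw$ and has lower order. Induction on the order proves

\begin{theorem}\label{t2}
The special conformal generator $K$ and the supertranslations generate exactly the Lie algebra $\fw$ defined by \eqref{w}.
\end{theorem}

In particular, no family of charges of bounded differential order can contain $K$ and the supertranslations and close linearly. The algebra of the charges also differs from the modified algebra of vector fields in \cite{Haco}, in which the BMS dilatation commutes with the supertranslations.

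\section{Electromagnetic duality and the group generated by the charges}

\subsection{The duality charge as a commutator}

By theorem~\ref{t2}, the duality generator $X=1$ belongs to $\fg$. Supertranslations with $\ell\le2$ are enough to produce it. Let $R_{jk}=R_{x_jx_k}$. From $\nabla(x_jx_m)=x_je_m+x_me_j$ and \eqref{sphere},
\be
\nabla_{\nabla(x_jx_m)}\nabla(x_kx_m)=3x_je_k-2x_ke_j,\qquad
\epsilon\big(\nabla(x_jx_m),\nabla(x_kx_m)\big)=\epsilon_{jkl}x_l .
\ee
Inserting these in \eqref{RR} and comparing with \eqref{M} gives
\be
i[R_{jm},R_{km}]=5V_{x_je_k-x_ke_j}+\epsilon_{jkl}x_l=5M_{jk}-4\epsilon_{jkl}x_l .
\ee
The Jacobi identity gives $\epsilon_{jkl}[R_l,M_{jk}]=0$, and we have $i[R_l,x_l]=e_l\cdot e_l=2$. Therefore
\be\label{helicity}
1=\frac1{16}\,\epsilon_{jkl}\,\big[R_l,[R_{jm},R_{km}]\big],\qquad R_f=\tfrac i2[K,P_f].
\ee
So the duality charge, which \cite{BHJ} derives from a doubled action, is already a nested commutator of conformal BMS charges.

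\subsection{The charges on the photon Fock space}

Let $\phi(\omega,x)$ be the Fourier transform of $\omega A$, with the convention $A\sim e^{-i\omega u}$. It lives on $\Sigma=(\mathbb R\setminus\{0\})\times S^2$, and $D$ acts on it as $-i\omega\partial_\omega$. Define
\be
\cH=\cH_+\oplus\cH_-,\qquad \|\phi\|^2=\int\frac{d\omega}{|\omega|}\,(\phi,\phi),
\ee
where $\pm$ is the sign of $\omega$. The one-photon space is $\cH_+\oplus\overline{\cH_-}$, and the two summands are the two helicities. A unitary $U_+\oplus U_-$ acts on Fock space by second quantization of $U_+\oplus\overline{U_-}$. This action is strongly continuous, and its generators are the normal-ordered charges. The duality charge is the difference $N_+-N_-$ of the photon numbers \cite{Zwanziger}. Thus $U(\cH_+)\times U(\cH_-)$ is the group of all one-photon unitaries that commute with duality.

The elements of $\fw$ are symmetric differential operators on the space $\cC$ of smooth compactly supported sections over $\Sigma$. On the multipole $\ell$,
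\be
K=-\omega\partial_\omega^2+\frac{\ell(\ell+1)}{\omega}.
\ee
The zero mode $\omega^{-\ell}$ is not square integrable at $\omega=0$, and the zero mode $\omega^{\ell+1}$ is not square integrable at infinity. By Weyl's limit point criterion, $K$ is essentially self-adjoint on $\cC$.

\subsection{Closure of the conformal BMS group}

Fix a real smooth function $f$ with a nonzero component of multipole $\ell\ge2$. Let $G$ be the smallest strongly closed group of unitaries that contains all the $e^{itK}$, the translations, and the single operator $e^{iP_f}$. We will show that $G=U(\cH_+)\times U(\cH_-)$.

This does not follow formally from theorem~\ref{t2}. The space $\cC$ is not preserved by $e^{itK}$, and a commutator of unbounded generators need not exponentiate inside $G$. We use instead a space $\ft$ of symmetric differential operators on $\cC$ that are tangent to $G$. It is constructed in appendix~\ref{appA}. Call an operator \emph{geometric} if it is multiplication by a real smooth function on $\Sigma$, or an element of $\fw$ of degree zero. The properties we need are the following.
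\begin{itemize}
\item[(T1)] $\ft$ is a real vector space, closed under pointwise limits on $\cC$.
\item[(T2)] If $X$ is essentially self-adjoint on $\cC$, then $X\in\ft$ if and only if $e^{itX}\in G$ for all $t$. Geometric operators are essentially self-adjoint on $\cC$.
\item[(T3)] If $X,Y\in\ft$ and $Y$ is geometric, then $e^{itY}Xe^{-itY}$ and $i[Y,X]$ lie in $\ft$.
\end{itemize}
The idea of producing new phases and flows by conjugating a second-order operator with phases comes from quantum control theory \cite{DN,BP}.

\paragraph{Step 1: all supertranslations.}
The operator $K$ and the translations lie in $\ft$. By (T3), so do $D$, $R_j$ and $M_{jk}$. Dilatations and rotations therefore belong to $G$. Conjugating $e^{iP_f}$ by dilatations and taking inverses gives $e^{itP_f}\in G$ for all $t$.

The space $\mathcal V$ of smooth $g$ with $P_g\in\ft$ thus contains $f$. It is rotation invariant and closed under uniform limits. So it contains the whole multiplet $\ell$ as soon as one of its elements has a nonzero component there. For $g$ of multipole $\ell$,
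\be
i[R_j,P_g]=P_{g'},\qquad g'=x_jg+e_j\cdot\nabla g=(1-\ell)(x_jg)_{\ell+1}+(\ell+2)(x_jg)_{\ell-1},
\ee
where the subscripts denote multipole components. The last equality follows from $2e_j\cdot\nabla g=\nabla^2(x_jg)-x_j\nabla^2g+2x_jg$. Both coefficients are nonzero for $\ell\ge2$. Hence $\mathcal V$ contains every multiplet, and $\mathcal V=C^\infty(S^2)$.

\paragraph{Step 2: all phases.}
Every commutator in section~\ref{deg0} has a geometric entry. That argument therefore applies to $\ft$, and shows that it contains every real smooth $g(x)$. For multiplication operators $a$ and $b$ we have exactly
\be\label{double}
[a,[b,K]]=-\frac2\omega\Big((\omega\partial_\omega a)(\omega\partial_\omega b)+\nabla a\cdot\nabla b\Big).
\ee
In particular $[x_j,[x_jb,K]]=-4b/\omega$. By (T3) and induction, $\omega^{-n}g(x)\in\ft$ for all $n\ge0$.

These functions span an algebra that separates the points of $\Sigma$, including points with opposite signs of $\omega$. The Stone--Weierstrass theorem on compact sets and (T1) show that $\ft$ contains every real smooth function $\varphi$ on $\Sigma$. By (T2), $e^{i\varphi}\in G$. Taking limits almost everywhere extends this to all real measurable $\varphi$. So $G$ contains all the unitaries of the algebra $\cM=L^\infty(\Sigma)$. Since $\phi$ has a single complex component, $\cM$ is maximal abelian, that is, it equals its commutant $\cM'$.

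\paragraph{Step 3: all unitaries.}
Let $\cL$ be the complex span of the bounded self-adjoint $X$ with $e^{itX}\in G$ for all $t$. In appendix~\ref{appB} we show that step 2 forces $\cL$ to be a von Neumann algebra containing $\cM$, and that every unitary in $\cL$ lies in $G$. Its commutant $\cL'$ is contained in $\cM'=\cM$, and is invariant under conjugation by $G$.

Let $m\in\cL'$ be a real function. Rotations and dilatations act transitively on each component of $\Sigma$. Averaging $m$ over them with smooth compactly supported weights gives smooth elements of $\cL'$ that converge weakly to $m$. We may therefore assume that $m$ is smooth.

The operator $e^{itK}me^{-itK}$ lies in $\cL'\subset\cM$, so it commutes with $m$. Differentiating this relation at $t=0$ between vectors of $\cC$ gives $[m,[m,K]]=0$. By \eqref{double}, $m$ is constant on each component of $\Sigma$. Hence $\cL=\cL''$ contains every bounded operator that preserves $\cH_+$ and $\cH_-$. Conversely, all the generators of $G$ preserve these two subspaces. We conclude:

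\begin{theorem}\label{t3}
On the one-photon Hilbert space, the conformal group and any one smooth supertranslation that is not a translation generate a strongly dense subgroup of $U(\cH_+)\times U(\cH_-)$, the group of all unitaries commuting with electromagnetic duality.
\end{theorem}

The subspaces of Fock space with fixed $N_+$ and $N_-$ are products of symmetric tensor powers. They carry irreducible and mutually inequivalent representations of $U(\cH_+)\times U(\cH_-)$. So any bounded operator on Fock space that commutes with the conformal group and with one such supertranslation is a function of $N_+$ and $N_-$.

\section{Summary and discussions}

We have regularized the symplectic form at null infinity by integration by parts, on a phase space that retains the integration constants of the antiderivatives of the field. All globally defined conformal BMS charges, the electric and magnetic large gauge charges and the duality charge then generate their own transformations. This removes the supertranslation term found in \cite{BHJ} and supplies the charges left open there. The algebra generated by the conformal BMS charges is $\fw$, and the closed group they generate on the one-photon space is the commutant of duality.

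The proofs of theorems~\ref{t2} and~\ref{t3} use the spin of the photon only through the curvature \eqref{curv}. For integer helicity $s\ge1$ the curvature is $is\epsilon_{ab}$ and $J^2=-\nabla^2+s^2$. Both theorems then hold with the same proofs, and $16$ is replaced by $16s$ in \eqref{helicity}. This covers the hard supertranslations of free gravitons.

Theorem~\ref{t1} includes the soft modes and, like the results of \cite{BHJ}, is a statement about commutators. Theorem~\ref{t3} is a statement about unitary operators on the Fock space, which carries no memory. We have not constructed a Hilbert space with soft modes on which the special conformal transformations act. We have also not considered generators with singularities on the sphere.

\appendix

\section{Operators tangent to a closed group of unitaries}\label{appA}

Let $\ft$ be the set of symmetric differential operators $X$ on $\cC$, with smooth coefficients, such that for every finite set $F\subset\cC$
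\be
\inf_{U\in G}\ \max_{\psi\in F}\ \|U\psi-\psi-itX\psi\|=o(t),\qquad t\to0 .
\ee

\paragraph{Proof of (T1).}
Real multiples are obtained by rescaling $t$. For $X,Y\in\ft$, choose $U_2(t)$ for $Y$ and the set $F$, and choose $U_1(t)$ for $X$ and the set $F\cup YF$. Then, for $\psi\in F$,
\be
U_1U_2\psi=U_1(\psi+itY\psi)+o(t)=\psi+it(X+Y)\psi+o(t).
\ee
So $X+Y\in\ft$. Closure under pointwise limits $X_n\to X$ follows from
\be
\|U\psi-\psi-itX\psi\|\le\|U\psi-\psi-itX_n\psi\|+|t|\,\|(X-X_n)\psi\| .
\ee

\paragraph{Proof of (T2).}
If $e^{itX}\in G$, take $U=e^{itX}$. Conversely, let $X\in\ft$ be essentially self-adjoint, and choose a sequence $\psi_n\in\cC$ that is dense in the graph norm. A diagonal choice gives $U(t)\in G$ with $U(0)=1$ and $U'(0)\psi_n=iX\psi_n$ for every $n$.

Chernoff's product formula \cite[Theorem III.5.2]{EN} states that if a family of contractions with $U(0)=1$ has derivative $iX$ at $t=0$ on a core of the self-adjoint operator $X$, then $U(t/n)^n\to e^{itX}$ strongly. No continuity in $t$ is required. Hence $e^{itX}\in G$.

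A geometric operator $Y$ generates either a phase, or transport along a vector field $Z+f(x)\,\omega\partial_\omega$ together with a smooth multiplier. Such a vector field is complete on $\Sigma$, because the sphere is compact. So the unitary group $e^{itY}$ preserves $\cC$ and acts smoothly on it. A dense invariant subspace of the domain is a core, so $Y$ is essentially self-adjoint on $\cC$.

\paragraph{Proof of (T3).}
By (T2), $e^{itY}$ lies in $G$, and it preserves $\cC$. The definition of $\ft$ then shows that $e^{itY}Xe^{-itY}\in\ft$. The difference quotient $(e^{itY}Xe^{-itY}-X)/t$ converges pointwise on $\cC$ to $i[Y,X]$, and (T1) applies.

\section{Closed groups that contain all phases}\label{appB}

Let $G$ be a strongly closed group of unitaries on a separable Hilbert space, containing the unitaries of a maximal abelian von Neumann algebra $\cM$. Let $\mathfrak b$ be the set of bounded self-adjoint $X$ with $e^{itX}\in G$ for all $t$, and put $\cL=\mathfrak b+i\mathfrak b$. We show that $\cL$ is a von Neumann algebra. Strongly closed Lie algebras of this kind are used in control theory \cite{Keyl}, and the manipulations with matrix corners below are familiar from the theory of Lie ideals.

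By the Lie product formulas for bounded operators, $\cL$ is a complex Lie algebra. It is closed under adjoints and contains $\cM$. The set $\mathfrak b$ is closed under strong limits of bounded nets, as one sees from the exponential series. Since it is convex, it is also closed under weak limits of bounded nets, and so is $\cL$.

Let $p,q\in\cM$ be orthogonal projections and let $X\in\cL$. The identities
\be
[p,[q,X]]=-pXq-qXp,\qquad [p,\,pXq+qXp]=pXq-qXp
\ee
show that $pXq\in\cL$.

Choose a sequence of finer and finer finite partitions of unity $\{p_a\}$ by projections, which together generate $\cM$. For the $n$th partition put $\Pi_n(X)=\sum_ap_aXp_a$. All limits below are weak limits along one free ultrafilter. The sequences $\Pi_n(X)$ and $\Pi_n(X)\Pi_n(Y)$ are bounded, and they eventually commute with each of the chosen projections. Their limits therefore lie in $\cM'=\cM$.

If $m$ is a linear combination of the projections of one partition, then for all large $n$
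\be
mX-m\,\Pi_n(X)=\sum_{a\ne b}m\,p_aXp_b\in\cL .
\ee
In the limit this gives $mX\in\cL$. Every element of $\cM$ is a bounded strong limit of such $m$. Taking adjoints as well, we find that $\cL$ is invariant under left and right multiplication by $\cM$.

Finally let $X,Y\in\cL$. For distinct $a,b,c$ we have $p_aXp_bYp_c=[p_aXp_b,\,p_bYp_c]\in\cL$. Summing over all distinct triples gives
\be
XY-\Pi_n(X)\,Y-X\,\Pi_n(Y)-\Pi_n(XY)+2\,\Pi_n(X)\Pi_n(Y)\in\cL .
\ee
The limits of the last four terms lie in $\cM\cL$, $\cL\cM$, $\cM$ and $\cM$, all of which are contained in $\cL$. Hence $XY\in\cL$.

Thus $\cL$ is a unital $*$-algebra with a weakly closed unit ball. By Kaplansky's density theorem it is a von Neumann algebra. Each of its unitaries has the form $e^{iX}$ with $X\in\mathfrak b$, and so belongs to $G$.

\end{document}
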